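\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Optimal exponents at nearly linear growth]{The optimal range of exponents for\\ multi-phase problems at nearly linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

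\begin{abstract}
Scalar local minimizers of
\[
w\mapsto\int_\Omega\Big[|Dw|\log(1+|Dw|)+\sum_{i=1}^k a_i(x)|Dw|^{q_i}\Big]\dx,\qquad 0\le a_i\in C^{0,\alpha_i}(\Omega),
\]
have locally H\"older continuous gradient if $1<q_i\le 1+\min\{\alpha_i,(1+\alpha_i)/(n-2)\}$ for every $i$. For bounded minimizers, $q_i\le 1+\alpha_i$ is enough. Both endpoints are included, and neither bound can be relaxed for any $n\ge2$ and $\alpha_i\in(0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

We determine all the growth exponents for which Schauder theory holds for the log-multiphase energy
\begin{equation}\label{functional}
\cL(w,\Omega):=\int_\Omega H(x,|Dw|)\dx,\qquad H(x,t):=t\log(1+t)+\sum_{i=1}^k a_i(x)t^{q_i}.
\end{equation}
Here $\Omega\subset\R^n$ is open and bounded, $n\ge2$, the function $w$ is real valued, and we always assume that
\[
0\le a_i(\cdot)\in C^{0,\alpha_i}(\Omega),\qquad \alpha_i\in(0,1],\qquad q_i>1.
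\]
The functional is nonuniformly elliptic in two ways. Its growth changes across the zero sets of the coefficients, and where they all vanish the ratio between the eigenvalues of the Hessian of the integrand grows like $\log|Dw|$. De Filippis \& Piccinini \cite{DP} proved that local minimizers have locally H\"older continuous gradient when $q_i<1+\alpha_i/n$ for all $i$. We show that the exact range is larger, and is described by the two conditions
\begin{align}
q_i&\le 1+\alpha_i &&\text{for all } i\in\{1,\dots,k\},\label{A}\\
(n-2)(q_i-1)&\le 1+\alpha_i &&\text{for all } i\in\{1,\dots,k\}.\label{B}
\end{align}
We write $\data$ for the list of parameters $n$, $k$, $q_i$, $\alpha_i$, $\|a_i\|_{C^{0,\alpha_i}}$. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{A} and \eqref{B}, and let $u\in W^{1,1}_{\loc}(\Omega)$ be a local minimizer of \eqref{functional}. Then $Du$ is locally H\"older continuous. There is a nondecreasing function $\Psi$, depending only on $\data$, such that
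\begin{equation}\label{lip}
\|Du\|_{L^\infty(B_{r/2})}\le\Psi\Big(\fint_{B_r}[1+H(x,|Du|)]\dx\Big)
\end{equation}
for all balls $B_r\Subset\Omega$ with $r\le1$. If all the inequalities in \eqref{A} and \eqref{B} are strict, one can take $\Psi(t)=ct^\theta$, with $c$ and $\theta$ depending on $\data$.
\end{thm}

Condition \eqref{B} follows from \eqref{A} when $(n-3)\alpha_i\le1$ for all $i$, and in particular when $n\le4$. The two conditions play separate roles.

\begin{thm}\label{two}
Let $u\in W^{1,1}_{\loc}(\Omega)$ be a local minimizer of \eqref{functional}, and let $B_r\Subset\Omega$, $r\le1$.
\begin{itemize}
\item[(i)] If \eqref{B} holds, then $u$ is locally bounded and
\[
\osc_{B_{r/2}}u\le r\,\Psi\Big(\fint_{B_r}[1+H(x,|Du|)]\dx\Big),
\]
with $\Psi$ nondecreasing and depending only on $\data$. If the inequalities in \eqref{B} are strict, one can take $\Psi(t)=ct^\theta$.
\item[(ii)] If \eqref{A} holds and $u$ is locally bounded, then $Du$ is locally H\"older continuous and
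\begin{equation}\label{lipb}
\|Du\|_{L^\infty(B_{r/2})}\le c\exp(K^2),\qquad K:=1+r^{-1}\osc_{B_r}u.
\end{equation}
If the inequalities in \eqref{A} are strict, $\exp(K^2)$ can be replaced by $K^\theta$.
\end{itemize}
The constants $c$ and $\theta$ depend only on $\data$.
\end{thm}

No estimate of power type holds when $q_i=1+\alpha_i$, see Remark \ref{nopower}. Each of the two conditions is necessary.

\begin{thm}\label{sharp}
Let $k=1$, $n\ge2$, $\alpha_1\in(0,1]$, and $\Omega=\{(x',x_n):|x'|<2,\ |x_n|<1\}$.
\begin{itemize}
\item[(i)] If \eqref{B} fails, there is $0\le a_1\in C^{0,\alpha_1}(\Omega)$ such that \eqref{functional} has a local minimizer which is not locally bounded.
\item[(ii)] If \eqref{A} fails, there is $0\le a_1\in C^{0,\alpha_1}(\Omega)$ such that \eqref{functional} has a bounded local minimizer which is not continuous.
\end{itemize}
\end{thm}

For $k>1$ one takes the remaining coefficients equal to zero. Hence, given $n$, $\alpha_i$ and $q_i$, all local minimizers are of class $C^1$ for all admissible coefficients \emph{if and only if} \eqref{A} and \eqref{B} hold.

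We now compare these statements with earlier work. The autonomous $L\log L$ energy was studied by Fuchs \& Mingione \cite{FM}, among others. The double phase integrand $|z|^p+a(x)|z|^q$, with $p>1$ and $a\in C^{0,\alpha}$, goes back to Zhikov \cite{Zh} and belongs to Marcellini's class of $(p,q)$-growth problems \cite{Ma}. Baroni, Colombo \& Mingione \cite{CM1,CM2,BCM} proved gradient H\"older continuity of its minimizers for $q/p\le1+\alpha/n$, and of its bounded minimizers for $q\le p+\alpha$. Several phases were considered by De Filippis \& Oh \cite{DO}. These results rely on pointwise uniform ellipticity. In particular, the limiting case $q=p+\alpha$ uses a preliminary H\"older estimate of De Giorgi type, whose proof needs $p>1$.

At nearly linear growth, De Filippis \& Mingione \cite{DM} treated $k=1$ and $q<1+\alpha/n$. Their result was extended to several phases in \cite{DP}, and to vector valued maps and more general integrands by De Filippis, De Filippis \& H\"ast\"o \cite{DDH}, with the same bound for \eqref{functional}. The work closest to ours is that of De Filippis, De Filippis \& Piccinini \cite{DDP}. For $k=1$ they prove that bounded minimizers are regular if $q<1+\alpha$, and they construct irregular minimizers if $q>1+\alpha$. Theorem \ref{two}(ii) settles the remaining case $q=1+\alpha$, and allows any number of phases. The necessity of \eqref{A} is due to \cite{DDP}, after \cite{Zh,ELM,FMM,BDS}; we include a short proof for completeness.

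For general integrands with $(p,q)$-growth, Hirsch \& Sch\"affner \cite{HS} found the optimal condition $1/p-1/q\le1/(n-1)$ for local boundedness, and Cianchi \& Sch\"affner \cite{CS} extended it to Orlicz growth. For $p=1$ the condition reads $(n-2)(q-1)\le1$. Thus, for $k=1$, the range $q<1+\min\{\alpha,1/(n-2)\}$ is within reach of these criteria combined with \cite{DDP}. They do not use the continuity of the coefficient, and Theorems \ref{two}(i) and \ref{sharp}(i) show that it moves the threshold from $1$ to exactly $1+\alpha$.

Our proof does not use the fractional Caccioppoli inequalities and nonlinear potentials of \cite{DM,DP,DDP,DDH}. It has three main features.
\begin{itemize}
\item The coefficients are not frozen, but mollified at a scale that depends on the size of the gradient. This changes the Euler--Lagrange vector field by a uniformly small amount, even if $q_i=1+\alpha_i$. The mollified equation satisfies a two-point maximum principle.
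\item When $q_i=1+\alpha_i$, a perturbation argument needs the oscillation of $u$ to be small, and this is not known in advance. We use one comparison function of small height to remove a thin layer from the range of $u$. The comparison error has an exponential tail with respect to a measure built from $u$ itself, and this compensates for the logarithmic ellipticity ratio.
\item For local boundedness, we combine the radial cut-off functions of \cite{BS,HS} with a weighted Sobolev inequality on spheres that takes the H\"older exponent into account.
\end{itemize}

\subsubsection*{Organization of the paper}
Section \ref{pre} contains notation and auxiliary results. Theorem \ref{two}(i) is proved in Section \ref{bdd}. Section \ref{moll} deals with the mollified problem. Theorems \ref{two}(ii) and \ref{main} are proved in Section \ref{mainsec}, and Theorem \ref{sharp} in Section \ref{counter}.

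\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $B_r=B_r(x_0)$ for open balls; balls in the same formula are concentric unless their centers are shown. The letter $c$ stands for a constant $c\ge1$ that may change from line to line and, unless otherwise stated, depends only on $\data$. We put $n':=n/(n-1)$ and $\alpha:=\min_i\alpha_i$. The norm $\|a\|_{C^{0,\beta}}$ is the sum of the supremum norm and the H\"older seminorm. We extend each $a_i$ to a nonnegative function on $\R^n$ with the same norm. Finally, $\phi_\varrho$ is a standard mollifier supported in $B_\varrho(0)$.

\begin{definition}
We call $u\in W^{1,1}_{\loc}(\Omega)$ a local minimizer of \eqref{functional} if $H(\cdot,|Du|)\in L^1_{\loc}(\Omega)$ and $\cL(u,\supp\varphi)\le\cL(u+\varphi,\supp\varphi)$ for all $\varphi\in W^{1,1}(\Omega)$ with compact support in $\Omega$.
\end{definition}

If $u$ is a local minimizer and $r\le1$, then $u(x_0+rx)/r$ is a local minimizer for the coefficients $a_i(x_0+rx)$, whose norms are not larger than those of $a_i$. It is therefore enough to prove Theorem \ref{two} for $B_r=B_1(0)$.

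\subsection{Other results}
We use two standard iteration lemmas, see \cite[Lemmas 6.1 and 7.1]{Gi}.

\begin{lem}\label{iter}
\textup{(i)} Let $f\ge0$ be bounded on $[\rho_0,\rho_1]$ and let $C,\beta\ge0$. If $f(\rho)\le\frac12f(\rho')+C(\rho'-\rho)^{-\beta}$ whenever $\rho_0\le\rho<\rho'\le\rho_1$, then $f(\rho_0)\le c(\beta)C(\rho_1-\rho_0)^{-\beta}$.

\textup{(ii)} Given $C,b,\beta>1$ there is $\varepsilon_0\in(0,1)$ such that every nonnegative sequence with $Y_{j+1}\le Cb^jY_j^{\beta}$ and $Y_0\le\varepsilon_0$ tends to zero.
\end{lem}

The following is a special case of a theorem of H\"ast\"o \& Ok \cite[Theorem 1.1(2)]{HO}. We apply it only to minimizers already known to be Lipschitz continuous.

\begin{lem}\label{HO}
Let $B$ be a ball and let $G\colon B\times[0,\infty)\to[0,\infty)$ be continuous, with $G(x,0)=0$ and $G(x,\cdot)\in C^1([0,\infty))$. Assume that $\partial_tG(\cdot,1)$ lies between two positive constants and that, for some $1<p\le2$, the function $t^{1-p}\partial_tG$ is nondecreasing in $t$ and $t^{-1}\partial_tG$ is nonincreasing in $t$. Assume also that, for some $\beta>0$ and all sufficiently small balls $B_\rho\Subset B$,
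\[
\sup_{B_\rho}G(\cdot,t)\le(1+\rho^\beta)\inf_{B_\rho}G(\cdot,t)\qquad\text{whenever }\ \inf_{B_\rho}G(\cdot,t)\ge\rho^\beta.
\]
Then local minimizers of $\int G(x,|Dw|)\dx$ have locally H\"older continuous gradient in $B$.
\end{lem}

Condition \eqref{B} comes from the next inequality, in which $D_S$ denotes the tangential gradient and integrals are taken with respect to surface measure.

\begin{lem}\label{sphere}
Let $S=\partial B_s$ with $1/2\le s\le1$, let $i\in\{1,\dots,k\}$, and set
\[
p_i:=\max\Big\{1,\frac{(n-1)q_i}{n-1+\alpha_i}\Big\}.
\]
Then, for all $w\in W^{1,1}(S)$ and $\lambda\in(0,1]$,
\[
\int_Sa_i|w|^{q_i}\le c\lambda\int_Sa_i|D_Sw|^{q_i}+\frac c\lambda\|w\|_{L^{p_i}(S)}^{q_i}.
\]
\end{lem}

\begin{proof}
We may assume that $\|a_i\|_{C^{0,\alpha_i}}\le1$ and that the right-hand side is finite. For $j\ge0$ let
\[
S_j:=S\cap\{2^{-j-1}<a_i\le2^{-j}\},\qquad r_j:=\lambda2^{-(j+2)/\alpha_i}.
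\]
Cover $S_j$ by the geodesic balls of radius $r_j$ centered at the points of a maximal $r_j$-separated subset of $S_j$. On each such ball $V$ we have $2^{-j-2}<a_i<2^{-j+1}$. Hence a point can belong to balls of at most three generations $j$, and the whole family has overlap bounded by $c(n)$. Since $1\le p_i\le q_i$ and $(n-1)(q_i/p_i-1)\le\alpha_i$, the Poincar\'e and H\"older inequalities give
\[
\int_V|w|^{q_i}\le cr_j^{q_i}\int_V|D_Sw|^{q_i}+cr_j^{-\alpha_i}\Big(\int_V|w|^{p_i}\Big)^{q_i/p_i}.
\]
We multiply by $2^{-j}$ and note that $r_j^{q_i}\le\lambda$ and $2^{-j}r_j^{-\alpha_i}\le4/\lambda$. Summing over all the balls and using $q_i/p_i\ge1$ gives the claim.
\end{proof}

\subsubsection{Absence of Lavrentiev gap}
The following approximation argument is well known, cf.\ \cite{ELM,BCM,DP,DDP}. We recall it to make clear that equality is allowed in \eqref{A}.

\begin{lem}\label{lav}
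Assume \eqref{A}. Let $u\in W^{1,1}(B_1)\cap L^\infty(B_1)$ with $\cL(u,B_1)<\infty$, and let $\tilde u_\varepsilon:=u*\phi_\varepsilon$ for $\varepsilon<1/4$. Then $\tilde u_\varepsilon\to u$ in $W^{1,1}(B_{3/4})$ and $\cL(\tilde u_\varepsilon,B_{3/4})\to\cL(u,B_{3/4})$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Here $c$ depends also on $\|u\|_{L^\infty}$. Let $H_\varepsilon(x,t)$ be obtained from $H(x,t)$ by replacing $a_i(x)$ with $\inf_{B_\varepsilon(x)}a_i$. Since $|D\tilde u_\varepsilon|\le c/\varepsilon$ in $B_{3/4}$, condition \eqref{A} and Jensen's inequality give
\[
H(x,|D\tilde u_\varepsilon|)\le H_\varepsilon(x,|D\tilde u_\varepsilon|)+c\sum_i\varepsilon^{1+\alpha_i-q_i}|D\tilde u_\varepsilon|\le\big(H(\cdot,|Du|)+c|Du|\big)*\phi_\varepsilon.
\]
The last term converges in $L^1(B_{3/4})$, so the generalized dominated convergence theorem applies.
\end{proof}

\section{\texorpdfstring{$L^\infty$}{L-infinity}-estimate for minimizers}\label{bdd}

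\subsection*{Proof of Theorem \ref{two}(i)}
We assume that $B_r=B_1(0)$ and that $u$ has zero mean on $B_1$, and we set $\cE:=\fint_{B_1}[1+H(x,|Du|)]\dx$. As $-u$ is also a local minimizer, it suffices to bound $u$ from above. Let
\[
p_0:=q_0:=n',\qquad \bar q:=\max\{2,q_1,\dots,q_k\},\qquad q_*:=\min_{0\le i\le k}q_i>1,
\]
and, with $p_1,\dots,p_k$ as in Lemma \ref{sphere},
\[
\kappa:=\min_{0\le i\le k}\Big(\frac1{p_i}-\frac{n-2}{n-1}\Big)\le1.
\]
Condition \eqref{B} says that $\kappa\ge0$, and $\kappa>0$ if its inequalities are strict. By the Sobolev and H\"older inequalities on $S=\partial B_s$, $1/2\le s\le1$,
\begin{equation}\label{sobS}
\|w\|_{L^{p_i}(S)}\le c\,\mathcal H^{n-1}(S\cap\{w\ne0\})^\kappa\|w\|_{W^{1,1}(S)},\qquad 0\le i\le k.
\end{equation}
For a level $l$ and a radius $\rho\le1$ we put $U(l,\rho):=B_\rho\cap\{u>l\}$ and
\[
J(l,\rho):=\int_{U(l,\rho)}H(x,|Du|)\dx,\qquad Y(l,\rho):=\int_{U(l,\rho)}[1+(u-l)+|Du|]\dx.
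\]

\medskip\noindent{\it Step 1: A Caccioppoli inequality.} We show that, for $1/2\le\rho<\rho'\le1$,
\begin{equation}\label{cacc0}
J(l,\rho)\le\frac c{(\rho'-\rho)^{6\bar q}}\sum_{i=0}^k\big(|U(l,\rho')|^\kappa\,Y(l,\rho')\big)^{q_i}.
\end{equation}
Let $w:=(u-l)_+$ and $d:=\rho'-\rho$. Let $I$ be the set of radii $s\in(\rho,\rho')$ such that $w\in W^{1,1}(\partial B_s)$, with $|D_Sw|\le|Dw|$, and such that the integral over $\partial B_s$ of each of the three functions $H(x,|Dw|)$, $w+|Dw|$, $\mathbf 1_{\{w>0\}}$ is at most $4/d$ times its integral over $B_{\rho'}$. By Chebyshev's inequality, $|I|\ge d/4$. The Lipschitz function
\[
\eta(x):=|I\cap(|x|,\infty)|/|I|
\]
equals $1$ in $B_\rho$, vanishes outside $B_{\rho'}$, and satisfies $|D\eta(x)|\le4d^{-1}\mathbf 1_I(|x|)$ a.e.

We compare $u$ with $u-\eta^{\bar q}w$. The two gradients agree a.e.\ on $\{u\le l\}$. On $\{u>l\}$, convexity and the inequality $H(x,\tau t)\le\tau^{\bar q}H(x,t)$ for $\tau\ge1$ give
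\[
H(x,|D(u-\eta^{\bar q}w)|)\le(1-\eta^{\bar q})H(x,|Du|)+cH(x,w|D\eta|).
\]
We use minimality, the bound $t\log(1+t)\le ct^{q_0}$, and then Lemma \ref{sphere} and \eqref{sobS}. For every $\lambda\in(0,1]$ we obtain
\begin{align*}
J(l,\rho)&\le\frac c{d^{\bar q}}\int_I\int_{\partial B_s}\Big[w^{q_0}+\sum_{i=1}^ka_iw^{q_i}\Big]\dd\mathcal H^{n-1}\dd s\\
&\le\frac{c_0}{d^{3\bar q}}\Big[\lambda J(l,\rho')+\frac1\lambda\sum_{i=0}^k\big(|U(l,\rho')|^\kappa Y(l,\rho')\big)^{q_i}\Big],
\end{align*}
with $c_0\equiv c_0(\data)\ge1$. The choice $\lambda=d^{3\bar q}/(2c_0)$ and Lemma \ref{iter}(i) yield \eqref{cacc0}.

\medskip\noindent{\it Step 2: Iteration.} Let $l<l'\le l+1$. By the Sobolev inequality in $B_\rho$,
\[
\int_{U(l',\rho)}[1+(u-l')]\dx\le\frac2{(l'-l)^{n'}}\int_{B_\rho}(u-l)_+^{n'}\dx\le\frac{c\,Y(l,\rho')^{n'}}{(l'-l)^2}.
\]
Since $t\le1+2H(x,t)$, this and \eqref{cacc0} show that
\[
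Y(l',\rho)\le\frac{c\,Y(l,\rho')^{q_*}}{(\rho'-\rho)^{6\bar q}(l'-l)^2}\qquad\text{if }Y(l,\rho')\le1.
\]
Note that $Y$ is nonincreasing in the level and nondecreasing in the radius. We apply Lemma \ref{iter}(ii) with the levels $l+1-2^{-j}$ and the radii $1/2+2^{-j-2}$, and find $\varepsilon_0\equiv\varepsilon_0(\data)>0$ such that
\begin{equation}\label{small}
Y(l,3/4)\le\varepsilon_0\quad\Longrightarrow\quad u\le l+1\ \text{ a.e.\ in }B_{1/2}.
\end{equation}

\medskip\noindent{\it Step 3: Choice of the level.} For $l\ge1$ the Sobolev--Poincar\'e inequality gives
\begin{equation}\label{tail}
|U(l,1)|\le\int_{U(l,1)}[1+(u-l)]\dx\le l^{1-n'}\int_{B_1}|u|^{n'}\dx\le c\,l^{1-n'}\cE^{n'}.
\end{equation}
Moreover, for every $T\ge1$,
\[
\int_{U(l,1)}|Du|\dx\le T|U(l,1)|+\frac{c\,\cE}{\log(1+T)}.
\]
Choosing first $T$ and then $l$ large, in terms of $\data$ and of an upper bound for $\cE$, we get $Y(l,3/4)\le\varepsilon_0$, and \eqref{small} applies. If $\kappa>0$, we use instead \eqref{cacc0} and $Y(l,1)\le c\cE$ to write
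\[
\int_{U(l,3/4)}|Du|\dx\le|U(l,1)|+2J(l,3/4)\le|U(l,1)|+c|U(l,1)|^\kappa\cE^{\bar q}.
\]
By \eqref{tail}, the level $l=c\cE^\theta$ is then admissible for suitable $c$ and $\theta$. \qed

\section{Estimates for the mollified problem}\label{moll}

In this section and in the next one we assume \eqref{A}, so that $q_i\le2$. We set
\[
\gamma:=\max\Big\{\frac12,\ \max_i\frac{q_i-1}{\alpha_i}\Big\}\in\Big[\frac12,1\Big].
\]
Thus $\gamma<1$ exactly when all the inequalities in \eqref{A} are strict.

\subsection{The regularized equation}
For $\sigma\in(0,1)$ let
\[
H_\sigma(x,t):=t\log(1+t)+\frac\sigma2t^2+\sum_ia_i(x)\big[(\sigma^2+t^2)^{q_i/2}-\sigma^{q_i}\big],
\]
so that $H-c\sigma\le H_\sigma\le H+\sigma t^2$. \emph{No constant depends on $\sigma$ unless this is displayed.} We have
\[
h(x,t):=\partial_tH_\sigma(x,t)=g(t)+\sigma t+\sum_ia_i(x)g_i(t),
\]
where
\[
g(t):=\log(1+t)+\frac t{1+t},\qquad g_i(t):=q_it(\sigma^2+t^2)^{\frac{q_i-2}2}.
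\]
These functions satisfy
\begin{equation}\label{gg}
\frac t{1+t}\le tg'(t)\le g(t),\qquad (q_i-1)g_i(t)\le tg_i'(t)\le g_i(t)\le2(1+t)^{\gamma\alpha_i}.
\end{equation}
In particular, $h$ is increasing in $t$ and $h/t$ is nonincreasing in $t$. If $t\ge1$ and $|x-y|t\le2$, then $|h(x,t)-h(y,t)|\le c$ and $h(y,t)\ge g(1)>1$. Therefore
\begin{equation}\label{comparable}
h(x,t)\le ch(y,t)\qquad\text{if }t\ge1\text{ and }|x-y|t\le2.
\end{equation}
The Euler--Lagrange equation of $H_\sigma$ is
\begin{equation}\label{eq}
\diver A(x,Du)=0,\qquad A(x,z):=h(x,|z|)\frac z{|z|}.
\end{equation}
It is invariant under $u\mapsto\pm u+\text{const}$. The eigenvalues of $\partial_zA$ are $\partial_th$ and $h/t$, evaluated at $t=|z|$, and they lie in $[\sigma,c(\sigma)]$. Also $|A(x,z)-A(y,z)|\le c|x-y|^\alpha(1+|z|)$. Hence weak solutions in $W^{1,2}$ are of class $C^1$ in the interior \cite{GG}.

For $T\ge1$ put
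\[
\mu(x,T):=1+h(x,T)-g(T)\ge1.
\]
By \eqref{gg}, the eigenvalues of $\partial_zA(x,z)$ are at least $\mu(x,T)/(cT)$ when $|z|\le2T$. Let $|z_1|\le T$ and $z_2\in\R^n$. Integrating over the part of the segment $[z_1,z_2]$ that lies within distance $T$ of $z_1$, we get
\begin{equation}\label{mono}
\mu(x,T)\,|z_1-z_2|\min\Big\{1,\frac{|z_1-z_2|}T\Big\}\le c\,\langle A(x,z_1)-A(x,z_2),z_1-z_2\rangle.
\end{equation}

The part of De Giorgi's theory that turns measure bounds into pointwise bounds holds with uniform constants.

\begin{lem}\label{dg}
Let $u\in C^1(\overline{B_r(x_0)})$ solve \eqref{eq}. Suppose that $u\le l+\omega$ in $B_r$, where $l\in\R$ and $r\le\omega\le1$, and set $t:=\omega/r$. Then, for $0<\rho<\rho'\le r$,
\begin{equation}\label{cacc}
\int_{B_\rho\cap\{u>l\}}h(x,|Du|)|Du|\dx\le c\Big(\frac r{\rho'-\rho}\Big)^2t\,h(x_0,t)\,|B_{\rho'}\cap\{u>l\}|.
\end{equation}
Moreover, there is $\varepsilon_1\equiv\varepsilon_1(\data)>0$ such that $|B_r\cap\{u>l\}|\le\varepsilon_1|B_r|$ implies $u\le l+\omega/8$ in $B_{r/2}$.
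\end{lem}

\begin{proof}
Let $\mathbf 1_{B_\rho}\le\eta\le\mathbf 1_{B_{\rho'}}$ with $|D\eta|\le1/(\rho'-\rho)$, and let $\tau:=4\omega/(\rho'-\rho)\ge t$. Testing \eqref{eq} with $\eta^2(u-l)_+$ gives
\[
\int_{\{u>l\}}\eta^2h(x,|Du|)|Du|\dx\le\frac12\int_{\{u>l\}}\tau\eta\,h(x,|Du|)\dx.
\]
Where $\eta|Du|\ge\tau$, the last integrand is at most $\eta^2h(x,|Du|)|Du|$. Elsewhere it is at most
\[
\tau h(x,\eta|Du|)\le\tau h(x,\tau)\le(\tau/t)^2\,t\,h(x,t).
\]
With \eqref{comparable}, this proves \eqref{cacc}. Next, $|Du|\le t+h(x,|Du|)|Du|/h(x,t)$, so
\[
\int_{B_\rho\cap\{u>l\}}|Du|\dx\le c\Big(\frac r{\rho'-\rho}\Big)^2\frac\omega r\,|B_{\rho'}\cap\{u>l\}|,
\]
and the same holds at all higher levels. Set $l_j:=l+(1-2^{-j})\omega/8$, $\rho_j:=(1+2^{-j})r/2$ and $Y_j:=|B_{\rho_j}\cap\{u>l_j\}|/|B_r|$. The Sobolev inequality for $(u-l_j)_+$ in $W^{1,1}(B_{\rho_{j+1}})$ gives $Y_{j+1}\le(c\,8^jY_j)^{n'}$, and Lemma \ref{iter}(ii) concludes the proof.
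\end{proof}

\subsection{The mollified equation}
For $\delta\in(0,1)$ we define
\begin{gather*}
\varrho(t):=\delta(1+t)^{-\gamma},\qquad \tilde a_i(x,t):=(a_i*\phi_{\varrho(t)})(x),\\
\tilde h(x,t):=g(t)+\sigma t+\sum_i\tilde a_i(x,t)g_i(t).
\end{gather*}
Since $|\varrho'|\le\varrho/(1+t)$, the usual estimates for mollifications give
\[
|\tilde a_i-a_i|+\varrho|D_x\tilde a_i|+(1+t)|\partial_t\tilde a_i|\le c\varrho^{\alpha_i}.
\]
By \eqref{gg} we have $\varrho^{\alpha_i}g_i\le2\delta^\alpha$. Hence, for all $x$ and all $t\ge0$,
\begin{equation}\label{close}
|\tilde h-h|\le c\delta^\alpha,\qquad|D_x\tilde h|\le\frac{c(1+t)^\gamma}\delta,\qquad\sum_i|\partial_t\tilde a_i|\,g_i\le\frac{c\delta^\alpha}{1+t}.
\end{equation}
From now on $\delta\le\delta_0$, where $\delta_0\equiv\delta_0(\data)$ is small. The last sum is then at most $g'/2$, so that
\[
\tfrac12g'+\sigma+\sum_i\tilde a_ig_i'\le\partial_t\tilde h\le\tfrac32g'+\sigma+\sum_i\tilde a_ig_i'.
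\]
Together with \eqref{gg} and \eqref{close}, this implies
\begin{equation}\label{ratios}
\frac{t\,\partial_t\tilde h}{\tilde h}\ge\frac1{c\log(e+t)},\qquad\frac{|D_x\tilde h|}{\partial_t\tilde h}\le\frac{c\,t^{1+\gamma}}\delta\qquad\text{for }t\ge1.
\end{equation}
The mollified equation is
\begin{equation}\label{eqm}
\diver\tilde A(x,Dv)=0,\qquad\tilde A(x,z):=\tilde h(x,|z|)\frac z{|z|}.
\end{equation}
The function $\tilde h/t$ is smooth on $\R^n\times[0,\infty)$, so $\tilde A\in C^{1,1}_{\loc}$. The eigenvalues of $\partial_z\tilde A$ lie in $[\sigma,c(\sigma)]$, and $|D_x\tilde A|\le c(\delta)(1+|z|)$. By the classical theory of uniformly elliptic equations \cite[Chapter 4]{LU}, for every Lipschitz function $\psi$ on $\overline{B_R}$ there is a unique solution
\[
v\in W^{1,2}(B_R)\cap C^2(B_R)\cap C(\overline{B_R})
\]
of \eqref{eqm} with $v=\psi$ on $\partial B_R$, and $\min\psi\le v\le\max\psi$. Solutions of \eqref{eqm} are always understood in this class.

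Our first estimate transfers a bound on the increments of $v$ at one scale to all smaller scales, with a small loss. It uses the doubling of variables of Ishii \& Lions \cite{IL}, which was applied to double phase equations in \cite{FRZ,SS}. The localization by a variable radius is in the spirit of \cite{Ko,Ca}.

\begin{thm}\label{twopoint}
There is $c_*\equiv c_*(\data)\ge8$ with the following property. Let $v$ solve \eqref{eqm} in $B_R(x_0)$, and let $m\ge4$ and $d>0$ be such that
\[
\vartheta:=c_*d\Big(\frac{m^\gamma}\delta+\frac{\log m}R\Big)\le\frac12.
\]
If $|v(x)-v(y)|\le md$ for all $x,y\in\overline{B_R}$ with $|x-y|\le d$, then
\[
|v(y)-v(x_0)|\le(1+\vartheta)m|y-x_0|\qquad\text{for }|y-x_0|\le d.
\]
\end{thm}

\begin{proof}
Take $x_0=0$, and note that $d\le R/16$. Define
\[
\eta(x):=\Big(1-\frac{|x|^2}{R^2}\Big)^2,\qquad\varphi(s):=m\Big((1+\vartheta)s-\frac{\vartheta s^2}d\Big).
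\]
Then $|D\eta|^2\le16\eta/R^2$ and $|D^2\eta|\le c/R^2$ in $B_R$. Moreover $\varphi(d)=md$ and, on $[0,d]$,
\[
\frac m2\le\varphi'\le\frac{3m}2,\qquad-\varphi''=\Gamma:=2c_*\Big(\frac{m^{1+\gamma}}\delta+\frac{m\log m}R\Big).
\]
Since $\eta(x)\le2(R-|x|)/R$, we have $x+\eta(x)\zeta\in B_R$ whenever $x\in B_R$ and $|\zeta|\le d$. We claim that
\[
\Phi(x,\zeta):=v(x+\eta(x)\zeta)-v(x)-\varphi(|\zeta|)\le0\qquad\text{on }\overline{B_R}\times\overline{B_d}.
\]
The theorem follows from this claim at $x=0$, applied to $v$ and to $-v$.

Suppose that $\Phi$ has a positive maximum at $(x,\zeta)$. We have $\Phi\le0$ if $|x|=R$, if $\zeta=0$, or if $|\zeta|=d$. Hence $x\in B_R$ and $0<s:=|\zeta|<d$. Put $y:=x+\eta(x)\zeta$ and $\mathbf e:=\zeta/s$. Then $(x,y)$ is a local maximum point of
\[
v(y)-v(x)-\varphi(F(x,y)),\qquad F(x,y):=|y-x|/\eta(x).
\]
Below, $\eta$ and its derivatives are evaluated at $x$, and $\varphi'$ at $s$. We have $D_yF=\mathbf e/\eta$ and $D_xF=-(\mathbf e+sD\eta)/\eta$, so
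\[
Dv(y)=\frac{\varphi'}\eta\,\mathbf e,\qquad Dv(x)=\frac{\varphi'}\eta(\mathbf e+sD\eta).
\]
As $s|D\eta|\le1/4$, both gradients have length between $1$ and $3m/\eta$. The direction $\nu:=Dv(x)/|Dv(x)|$ satisfies $|\nu-\mathbf e|\le2s|D\eta|$.

The second order condition says that, for all $\xi,\xi'\in\R^n$,
\begin{equation}\label{second}
\langle D^2v(y)\xi',\xi'\rangle-\langle D^2v(x)\xi,\xi\rangle\le-\Gamma\,(D_xF\cdot\xi+D_yF\cdot\xi')^2+\varphi'\mathcal Q(\xi,\xi').
\end{equation}
Here $\mathcal Q$ is the Hessian form of $F$. If $P$ is the orthogonal projection onto $\mathbf e^\perp$, then
\[
\mathcal Q(\xi,\xi')=\frac{|P(\xi'-\xi)|^2}{s\eta^2}-\frac{2\,(\mathbf e\cdot(\xi'-\xi))(D\eta\cdot\xi)}{\eta^2}+\frac{2s(D\eta\cdot\xi)^2}{\eta^2}-\frac{s\langle D^2\eta\,\xi,\xi\rangle}\eta.
\]
We have $\mathcal Q(0,\mathbf e)=0$ and, because $|P\nu|\le2s|D\eta|$, also $\mathcal Q(\nu,0)\le c/(R\eta^2)$. These two choices in \eqref{second} give
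\begin{equation}\label{normal}
\langle D^2v(y)\mathbf e,\mathbf e\rangle\le-\frac\Gamma{\eta^2},\qquad\langle D^2v(x)\nu,\nu\rangle\ge\frac\Gamma{4\eta^2}-\frac{cm}{R\eta^2}.
\end{equation}
Next, let $\xi_1,\dots,\xi_{n-1}$ be an orthonormal basis of $\nu^\perp$. Let $\xi_j'$ be the image of $\xi_j$ under the rotation in the plane of $\nu$ and $\mathbf e$ that takes $\nu$ to $\mathbf e$ (the identity if $\nu=\mathbf e$). The $\xi_j'$ form an orthonormal basis of $\mathbf e^\perp$, and $|\xi_j'-\xi_j|\le2s|D\eta|$. Therefore
\[
\mathcal Q(\xi_j,\xi_j')\le\frac{10s|D\eta|^2}{\eta^2}+\frac{s|D^2\eta|}\eta\le\frac c{R\eta}.
\]
Denote by $\Delta^\perp v$ the trace of $D^2v$ on the hyperplane orthogonal to $Dv$. Summing \eqref{second} over the pairs $(\xi_j,\xi_j')$ we find
\begin{equation}\label{tangential}
\Delta^\perp v(y)-\Delta^\perp v(x)\le\frac{cm}{R\eta}.
\end{equation}
At points where $Dv\ne0$, equation \eqref{eqm} reads
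\[
\Delta^\perp v=-\chi\Big(\frac{\langle D^2v\,Dv,Dv\rangle}{|Dv|^2}+b\Big),\qquad\chi:=\frac{|Dv|\,\partial_t\tilde h}{\tilde h},\qquad b:=\frac{D_x\tilde h\cdot Dv}{|Dv|\,\partial_t\tilde h}.
\]
By \eqref{ratios}, at both $x$ and $y$ we have
\[
|b|\le\frac{cm^{1+\gamma}}{\delta\eta^2},\qquad\chi\ge\frac1{c\log(e+3m/\eta)}\ge\frac\eta{c\log m}.
\]
None of the constants $c$ depends on $c_*$. If $c_*$ is large, \eqref{normal} thus implies
\[
\Delta^\perp v(x)\le0,\qquad\Delta^\perp v(y)\ge\frac\eta{c\log m}\cdot\frac\Gamma{2\eta^2}\ge\frac{c_*m}{cR\eta}.
\]
For $c_*$ large this contradicts \eqref{tangential}.
\end{proof}

The second estimate compares solutions of the two equations.

\begin{lem}\label{comp}
Let $u\in C^1(\overline{B_R})$ solve \eqref{eq} and let $v$ solve \eqref{eqm} in $B_R$. Let $w=\pm(u-v)+\textup{const}$ satisfy $w\le0$ on $\partial B_R$, and set $E_l:=B_R\cap\{w>l\}$ for $l\ge0$. Let $T$ be a bounded measurable function with $T\ge\max\{1,|Du|\}$, and write $\mu=\mu(x,T(x))$. Then, for every constant $\Lambda\ge0$,
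\begin{equation}\label{comp1}
\int_{E_l}(\mu+\Lambda)|Dw|\dx\le c\delta^\alpha\int_{E_l}(\mu+\Lambda)T\dx.
\end{equation}
If $v=u$ on $\partial B_R$ and $|Du|\le M$ in $B_R$, with $M\ge1$, then
\begin{equation}\label{comp2}
\|u-v\|_{L^\infty(B_R)}\le c\delta^\alpha MR.
\end{equation}
\end{lem}

\begin{proof}
We test both equations with $(w-l)_+\in W^{1,2}_0(B_R)$. Since $|\tilde A-A|\le c\delta^\alpha$ by \eqref{close},
\[
\int_{E_l}\langle A(x,Du)-A(x,Dv),Du-Dv\rangle\dx\le c\delta^\alpha\int_{E_l}|Dw|\dx.
\]
By \eqref{mono}, it follows that
\[
\int_{E_l}\mu|Dw|\min\Big\{1,\frac{|Dw|}T\Big\}\dx\le\frac\varepsilon2\int_{E_l}|Dw|\dx,
\]
where $\varepsilon=c\delta^\alpha$. We take $\delta_0$ so small that $\varepsilon\le1$. On $E^+:=E_l\cap\{|Dw|>\varepsilon T\}$ the minimum is at least $\varepsilon$, so
\[
\int_{E^+}\mu|Dw|\dx\le\frac12\int_{E^+}|Dw|\dx+\frac\varepsilon2\int_{E_l}T\dx.
\]
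As $\mu\ge1$, we get $\int_{E^+}\mu|Dw|\dx\le\varepsilon\int_{E_l}T\dx$. Now $1+\Lambda\le\mu+\Lambda\le(1+\Lambda)\mu$, and hence
\[
\int_{E^+}(\mu+\Lambda)|Dw|\dx\le\varepsilon\int_{E_l}(\mu+\Lambda)T\dx.
\]
The same bound is obvious for the integral over $E_l\setminus E^+$. This proves \eqref{comp1}.

For \eqref{comp2}, take $w=\pm(u-v)$ and $T\equiv M$, divide \eqref{comp1} by $\Lambda$, and let $\Lambda\to\infty$. With $N:=\delta^\alpha M$, the Sobolev inequality gives
\[
f(l):=\int_{B_R}(w-l)_+\dx\le c|E_l|^{\frac1n}\int_{E_l}|Dw|\dx\le cN|E_l|^{1+\frac1n}.
\]
Since $f'(l)=-|E_l|$ a.e., we have $-(f^{1/(n+1)})'\ge c^{-1}N^{-n/(n+1)}$ as long as $f>0$. Thus $\sup w\le cN^{n/(n+1)}f(0)^{1/(n+1)}\le cNR$.
\end{proof}

\section{Main Theorem}\label{mainsec}

\subsection*{Proof of Theorem \ref{two}(ii)}
The proof has six steps. The first four give an a priori estimate for \eqref{eq}, and the last two return to the minimizer.

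In Steps 1--3, $u$ is a $C^1$ solution of \eqref{eq} in a neighborhood of $\overline{B_{2/\sqrt M}(x_0)}$, and
\begin{equation}\label{standing}
|Du|\le M\ \text{ in }B_{2/\sqrt M}(x_0),\qquad M\ge M_0,\qquad L:=\log M.
\end{equation}
The threshold $M_0\equiv M_0(\data)\ge64$ is enlarged finitely many times, without further mention.

\medskip\noindent{\it Step 1: Removing a thin layer.} Let $R\le M^{-1/2}$, and let the numbers $\omega$ and $O$ satisfy
\begin{equation}\label{layerhyp}
0<\omega\le L^{-1/4},\qquad M^{1/4}\le t_0:=\frac\omega R\le M,\qquad O\ge\max\Big\{\omega,\osc_{B_{2R}}u\Big\}.
\end{equation}
We prove that
\begin{equation}\label{layer}
\osc_{B_{R/L^3}}u\le O-\frac\omega2.
\end{equation}

After adding a constant, $0\le u\le O$ in $B_{2R}$. Let $v$ solve \eqref{eqm} in $B_R$, with $\delta:=L^{-1/8}$ and with boundary values $\min\{u,\omega\}$. Then $0\le v\le\omega$. Since $u-O+\omega\le\min\{u,\omega\}\le u$, both functions
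\[
w_1:=u-O+\omega-v,\qquad w_2:=v-u
\]
are nonpositive on $\partial B_R$. We first show that
\begin{equation}\label{exptail}
|B_R\cap\{w_j>\omega/16\}|\le c\exp(-L^{\alpha/8}/c)\,|B_R|,\qquad j=1,2.
\end{equation}

Let $(w,\bar u)$ be either $(w_1,O-u)$ or $(w_2,u)$, and let $E_l:=B_R\cap\{w>l\}$ for $l\ge0$. In both cases $\bar u$ is a nonnegative solution of \eqref{eq} in $B_{2R}$, and $\bar u<\omega$ on $E_0$. Define
\[
T:=\max\{|Du|,t_0\},\qquad W:=h(x,T),\qquad\mathfrak m(E):=\int_EWT\dx.
\]
As $M^{1/4}\le T\le M$, we have $L/4\le g(T)\le2L$. Hence $W$ is comparable to $\mu(x,T)+L$, with absolute constants, and \eqref{comp1} with $\Lambda=L$ gives
\begin{equation}\label{m1}
\int_{E_l}W|Dw|\dx\le c\delta^\alpha\,\mathfrak m(E_l).
\end{equation}
Let $f:=(w-l)_+\in W^{1,2}_0(B_R)$. Testing the equation for $\bar u$ with $\bar uf$, we obtain
\[
\int_{B_R}f\,h(x,|Du|)|Du|\dx=-\int_{E_l}\bar u\,\langle A(x,D\bar u),Dw\rangle\dx\le\omega\int_{E_l}W|Dw|\dx.
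\]
Since $Rt_0=\omega\le1$, \eqref{comparable} and the Poincar\'e inequality also give
\[
\int_{B_R}f\,h(x,t_0)t_0\dx\le c\,h(x_0,t_0)\,t_0R\int_{E_l}|Dw|\dx\le c\omega\int_{E_l}W|Dw|\dx.
\]
We add these two inequalities and use \eqref{m1}. For a constant $c_1\equiv c_1(\data)$,
\[
\int_{B_R}(w-l)_+\dd\mathfrak m\le c_1\delta^\alpha\omega\,\mathfrak m(E_l)\qquad\text{for all }l\ge0.
\]
Consequently $\mathfrak m(E_{l+2c_1\delta^\alpha\omega})\le\mathfrak m(E_l)/2$, and by iteration
\[
\mathfrak m(E_{\omega/16})\le2\exp(-\delta^{-\alpha}/c)\,\mathfrak m(E_0).
\]
We apply \eqref{cacc} to $-\bar u$, with level $-\omega$, $\rho=R$ and $\rho'=r=2R$. Since $E_0\subset\{\bar u<\omega\}$, this and \eqref{comparable} give $\mathfrak m(E_0)\le c\,t_0h(x_0,t_0)|B_R|$. On the other hand, $t_0h(x_0,t_0)|E|\le c\,\mathfrak m(E)$ for all measurable $E\subset B_R$. This proves \eqref{exptail}.

Next we apply Theorem \ref{twopoint} to $v$, with $d:=R/L^2$ and $m:=\omega/d=L^2t_0\le M^2$. This is allowed because $0\le v\le\omega=md$ and $\vartheta\le c_*(L^{-1/8}+2/L)\le1/2$. With $r:=2R/L^3$ and $v_0:=v(x_0)\in[0,\omega]$, we get
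\[
|v-v_0|\le2mr=4\omega/L\le\omega/16\qquad\text{in }B_r.
\]
Hence the sets
\[
B_r\cap\{u>O-\omega+v_0+\omega/8\}\qquad\text{and}\qquad B_r\cap\{-u>-v_0+\omega/8\}
\]
are contained in $\{w_1>\omega/16\}$ and in $\{w_2>\omega/16\}$, respectively. By \eqref{exptail}, each of them has measure at most
\[
cL^{3n}\exp(-L^{\alpha/8}/c)\,|B_r|\le\varepsilon_1|B_r|.
\]
The functions $u$ and $-u$ exceed the respective levels by at most $\omega$. Lemma \ref{dg} therefore yields
\[
v_0-\frac\omega4\le u\le O-\omega+v_0+\frac\omega4\qquad\text{in }B_{r/2},
\]
and \eqref{layer} follows.

\medskip\noindent{\it Step 2: Smallness of the oscillation.} For $K\ge1$ set
\[
\Theta(K):=\exp(K^2)\ \text{ if }\gamma=1,\qquad\Theta(K):=K^{2/(1-\gamma)}\ \text{ if }\gamma<1.
\]
Suppose that $\osc_{B_{2/\sqrt M}}u\le K$ and $M\ge\Theta(K)$. We claim that
\begin{equation}\label{smallosc}
\osc_{B_{M^{-\gamma}}}u\le M^{1-\gamma}e^{-\sqrt L}.
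\end{equation}
If $\gamma<1$ this is immediate, because $\gamma\ge1/2$ and $K\le M^{(1-\gamma)/2}\le M^{1-\gamma}e^{-\sqrt L}$.

Let $\gamma=1$, so that $K\le\sqrt L$. Define $O_0:=K$ and
\[
\omega_j:=\min\{O_j,L^{-1/4}\},\qquad O_{j+1}:=O_j-\frac{\omega_j}2,\qquad R_j:=\frac{(2L^3)^{-j}}{\sqrt M}.
\]
The sequence $O_j$ decreases by $L^{-1/4}/2$ at each step until it is at most $L^{-1/4}$, and then it is halved at each step. So the first index $j_*$ with $O_{j_*}\le e^{-\sqrt L}$ satisfies
\[
j_*\le2KL^{1/4}+2\sqrt L+2\le6L^{3/4}.
\]
Since $6L^{3/4}\log(2L^3)\le L/2$, we have $R_j\ge1/M$ for $j\le j_*$. For $j<j_*$ we have $e^{-\sqrt L}\le\omega_j\le1$, and thus
\[
M^{1/4}\le\sqrt Me^{-\sqrt L}\le\omega_j/R_j\le M.
\]
As $2R_{j+1}=R_j/L^3$, Step 1 shows by induction that $\osc_{B_{2R_j}}u\le O_j$ for all $j\le j_*$. The case $j=j_*$ gives \eqref{smallosc}.

\medskip\noindent{\it Step 3: From the oscillation to the gradient.} We show that \eqref{standing} and \eqref{smallosc} imply
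\begin{equation}\label{drop}
|Du(x_0)|\le M/8.
\end{equation}
For $j\ge0$ we now set
\[
\lambda_j:=2^{4-j}e^{-\sqrt L},\qquad d_j:=\lambda_jM^{-\gamma},\qquad R_j:=\lambda_j^{-\alpha/4}d_j,\qquad\delta_j:=\lambda_j^{1/2}.
\]
Let $\rho_0:=M^{-\gamma}$ and $\rho_{j+1}:=\rho_j-R_j$. Then $\rho_j\ge\rho_0/2$ for all $j$, since $\sum_j\lambda_j^{3/4}\le1/2$. Finally, let
\[
m_0:=M/16,\qquad m_{j+1}:=m_j+c_2ML\lambda_j^{\alpha/4},
\]
with $c_2\equiv c_2(\data)$ to be fixed. Because $L\sum_j\lambda_j^{\alpha/4}\to0$ as $M\to\infty$, we may choose $M_0$, after $c_2$, so that $m_j\le M/8$ for all $j$. We prove by induction that
\begin{equation}\label{induction}
|u(x)-u(y)|\le m_jd_j\qquad\text{for }x,y\in\overline{B_{\rho_j}(x_0)},\quad|x-y|\le d_j.
\end{equation}
For $j=0$ this follows from \eqref{smallosc}. Assume \eqref{induction} and let $x\in\overline{B_{\rho_{j+1}}(x_0)}$, so that $B_{R_j}(x)\subset B_{\rho_j}(x_0)$. Let $v$ solve \eqref{eqm} in $B_{R_j}(x)$, with $\delta=\delta_j$ and with boundary values $u$. By \eqref{comp2},
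\[
\|u-v\|_{L^\infty(B_{R_j}(x))}\le c\delta_j^\alpha MR_j=c\lambda_j^{\alpha/4}Md_j.
\]
Hence $v$ satisfies the hypothesis of Theorem \ref{twopoint} with $d=d_j$ and $m=m_j+c\lambda_j^{\alpha/4}M\in[4,M]$. The corresponding $\vartheta$ obeys
\[
\vartheta\le c_*\big(\lambda_j^{1/2}+L\lambda_j^{\alpha/4}\big)\le2c_*L\lambda_j^{\alpha/4}\le\tfrac12.
\]
For $|y-x|\le d_{j+1}=d_j/2$ we conclude that
\[
|u(y)-u(x)|\le(1+\vartheta)md_{j+1}+c\lambda_j^{\alpha/4}Md_j\le\big(m_j+cML\lambda_j^{\alpha/4}\big)d_{j+1}.
\]
The last constant $c$ does not depend on $c_2$, and we take $c_2$ equal to it. This completes the induction. Since $u\in C^1$, letting $j\to\infty$ in \eqref{induction} with $x=x_0$ gives \eqref{drop}.

\medskip\noindent{\it Step 4: The a priori estimate.} Let $u\in C^1(B_{3/4}(0))$ solve \eqref{eq}, with $\osc_{B_{3/4}(0)}u\le K$ for some $K\ge1$. Then
\begin{equation}\label{apriori}
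\|Du\|_{L^\infty(B_{1/2}(0))}\le c\,\Theta(K).
\end{equation}
Indeed, let $x_0$ be a maximum point of $(2/3-|x|)^2|Du(x)|$ on $\overline{B_{2/3}(0)}$. We may assume that the maximum is positive. Set $\rho:=2/3-|x_0|$ and $M:=4|Du(x_0)|$, so that $|Du|\le M$ in $B_{\rho/2}(x_0)$. Suppose that $M\rho^2\ge\max\{M_0,\Theta(K)\}$. Then $M\ge\max\{M_0,\Theta(K)\}$ and $2/\sqrt M\le\rho/4$. Steps 2 and 3 apply and give $|Du(x_0)|\le M/8$, which is false. Hence $M\rho^2\le M_0\Theta(K)$, and \eqref{apriori} follows.

\medskip\noindent{\it Step 5: Approximation and convergence.} This step follows the scheme of \cite{DM,DP}. Let now $u$ be a locally bounded local minimizer, $B_1(0)\Subset\Omega$, $K:=1+\osc_{B_1(0)}u$ and $B:=B_{3/4}(0)$. Take $\tilde u_\varepsilon$ from Lemma \ref{lav}, and set
\[
\sigma_\varepsilon:=\varepsilon\big(1+\|D\tilde u_\varepsilon\|_{L^2(B)}^2\big)^{-1}.
\]
Let $u_\varepsilon$ minimize $\int_BH_{\sigma_\varepsilon}(x,|Dw|)\dx$ in $\tilde u_\varepsilon+W^{1,2}_0(B)$. Then $u_\varepsilon\in C^1(B)$ solves \eqref{eq} with $\sigma=\sigma_\varepsilon$, and $\osc_Bu_\varepsilon\le K$ by the maximum principle. So $u_\varepsilon$ satisfies \eqref{apriori}. By minimality and Lemma \ref{lav},
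\[
\cL(u_\varepsilon,B)\le\cL(\tilde u_\varepsilon,B)+c\varepsilon\longrightarrow\cL(u,B).
\]
By the Dunford--Pettis theorem, along a sequence $\varepsilon\to0$ we have $u_\varepsilon\rightharpoonup\hat u$ in $W^{1,1}(B)$, with $\hat u\in u+W^{1,1}_0(B)$. Lower semicontinuity gives $\cL(\hat u,B)\le\cL(u,B)$. The minimality of $u$ and strict convexity then force $\hat u=u$. Thus $u$ satisfies \eqref{apriori}. This proves \eqref{lipb}, as well as its variant with $\theta=2/(1-\gamma)$ when $\gamma<1$.

\medskip\noindent{\it Step 6: H\"older continuity of the gradient.} Let $B\Subset\Omega$ be a ball. By Step 5, $|Du|\le M$ in $B$ for some $M\ge1$. Define
\[
\hat g(t):=\begin{cases}g(t)&\text{if }t\le M,\\ g(M)t/M&\text{if }t>M,\end{cases}\qquad G(x,t):=\int_0^t\hat g(s)\dd s+\sum_ia_i(x)t^{q_i}.
\]
Being Lipschitz continuous, $u$ solves the Euler--Lagrange equation of \eqref{functional} in $B$, with test functions in $W^{1,1}_0(B)$. Since $\partial_tG=\partial_tH$ for $t\le M$, it also solves the equation of $G$. By convexity, $u$ is a local minimizer of $\int G(x,|Dw|)\dx$ in $B$.

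The monotonicity assumptions of Lemma \ref{HO} hold with
\[
p-1=\min\Big\{\min_i(q_i-1),\ \inf_{0<t\le M}\frac{tg'(t)}{g(t)}\Big\}>0,
\]
and $1\le\partial_tG(\cdot,1)\le c$. As $q_i\le2$, on every ball $B_\rho\subset B$ with $\rho\le1$ we have
\[
\osc_{B_\rho}G(\cdot,t)\le c\rho^\alpha(1+t^2)\le c(\data,M)\,\rho^\alpha\Big(1+\inf_{B_\rho}G(\cdot,t)\Big).
\]
For small $\rho$, this gives the last assumption of Lemma \ref{HO} with $\beta=\alpha/3$. Hence $Du$ is locally H\"older continuous in $B$. \qed

\subsection*{Proof of Theorem \ref{main}}
By Theorem \ref{two}(i), $u$ is locally bounded. By Theorem \ref{two}(ii), $Du$ is then locally H\"older continuous. Let $\cE$ be the average in \eqref{lip} and let $y\in B_{r/2}$. Part (i), applied in $B_{r/2}(y)$, gives $\osc_{B_{r/4}(y)}u\le r\Psi(2^n\cE)$. Part (ii), applied in $B_{r/4}(y)$, then bounds $|Du|$ in $B_{r/8}(y)$ in terms of $\data$ and $\cE$. This is \eqref{lip}, with a new function $\Psi$. If all the inequalities are strict, both bounds are of power type, and so is their composition. \qed

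\section{Counterexamples}\label{counter}

We write $a$, $q$, $\alpha$ for $a_1$, $q_1$, $\alpha_1$, and $B'$ for balls in $\R^{n-1}$, so that $\Omega=B_2'(0)\times(-1,1)$. If $u_0\in W^{1,1}(\Omega)$ has finite energy, the direct method gives a unique minimizer of $\cL(\cdot,\Omega)$ in $u_0+W^{1,1}_0(\Omega)$, and this is a local minimizer. As in Zhikov's examples \cite{Zh}, we choose $u_0$ with $a|Du_0|=0$ a.e.

\subsection*{Proof of Theorem \ref{sharp}(i)}
The minimizer will be unbounded along a line, like those in the anisotropic examples of \cite{Ma}. The assumption means that $n\ge3$ and $(n-2)q>n-1+\alpha$. Fix $\beta$ with
\[
\frac{n-1+\alpha}q<\beta<n-2.
\]
For $j\ge1$ let $y_j:=(2^{-j},0,\dots,0)\in\R^{n-1}$ and $r_j:=2^{-j}/10$. The balls $B'_{3r_j}(y_j)$ are pairwise disjoint. Define
\[
a(x):=\sup_j\big(2r_j-|x'-y_j|\big)_+^\alpha,\qquad u_0(x):=\sum_jr_j^{-\beta}\min\Big\{1,\Big(3-\frac{|x'-y_j|}{r_j}\Big)_+\Big\}.
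\]
Then $a\in C^{0,\alpha}(\Omega)$, the series converges in $W^{1,1}(\Omega)$, and $a|Du_0|=0$ a.e. Therefore
\[
\cL(u_0,\Omega)\le c\sum_jr_j^{n-2-\beta}\log(1/r_j)<\infty.
\]
Let $u$ be the minimizer with boundary values $u_0$. For a.e.\ $x'\in B'_{r_j}(y_j)$, the function $u(x',\cdot)$ is absolutely continuous, $u(x',1)=r_j^{-\beta}$, and $a(x',\cdot)\ge r_j^\alpha$. Hence
\[
\fint_{B'_{r_j}(y_j)}\sup_{|x_n|<1}\big|r_j^\beta u(x',x_n)-1\big|^q\dd x'\le c\,r_j^{\beta q-(n-1+\alpha)}\int_\Omega a|Du|^q\dx\longrightarrow0
\]
as $j\to\infty$. For large $j$ there is thus a set $Z_j\subset B'_{r_j}(y_j)$ of positive measure with $u\ge r_j^{-\beta}/2$ on $Z_j\times(-1,1)$. So $u$ is essentially unbounded near every point of $\{0\}\times(-1,1)$. \qed

\subsection*{Proof of Theorem \ref{sharp}(ii)}
We use the fractal geometry of \cite{FMM,BDS,DDP}. Fix $0<\varepsilon<\min\{1,q-1-\alpha\}$; constants may depend on $\varepsilon$. Let $\mathcal C\subset B'_{1/2}(0)$ be a product of $n-1$ equal self-similar Cantor sets, of total dimension $n-1-\varepsilon$, and put $\rho(x'):=\dist(x',\mathcal C)$. The set $\mathcal C$ carries a probability measure $\nu$ such that, for $s\le1$ and all $x'$,
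\[
\nu(B'_s(x'))\le cs^{n-1-\varepsilon},\qquad|\{\rho<s\}|\le cs^\varepsilon.
\]
Define
\[
a(x):=\big(|x_n|-\rho(x')\big)_+^\alpha,\qquad u_0(x):=\frac{x_n}{\max\{|x_n|,\rho(x')\}}.
\]
The function $u_0$ is bounded, and it is locally Lipschitz outside the compact $\mathcal H^{n-1}$-null set $\mathcal C\times\{0\}$. Moreover $|Du_0|\le2\rho^{-1}\mathbf 1_{\{|x_n|<\rho\}}$ a.e. Hence $u_0\in W^{1,1}(\Omega)$, $a|Du_0|=0$ a.e., and for $\lambda\ge2$
\[
\cL(\lambda u_0,\Omega)\le4\lambda\int_{B_2'(0)}\log(1+2\lambda/\rho)\dd x'\le c\lambda\log\lambda.
\]
Let $u$ be the minimizer with boundary values $\lambda u_0$. By truncation, $|u|\le\lambda$. For $0<|s|\le1$ set
\[
f(s):=\int_{\mathcal C}\fint_{B'_{1/2}(0)}u(y+|s|\xi,s)\dd\xi\dd\nu(y).
\]
This function is locally absolutely continuous on $[-1,1]\setminus\{0\}$, and $f(\pm1)=\pm\lambda$. For $y\in\mathcal C$ we have $a(\cdot,s)\ge(|s|/2)^\alpha$ on $B'_{|s|/2}(y)$. Jensen's inequality and Fubini's theorem then give
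\[
|f'(s)|^q\le c\int_{\mathcal C}\fint_{B'_{|s|/2}(y)}|Du(x',s)|^q\dd x'\dd\nu(y)\le\frac c{|s|^{\varepsilon+\alpha}}\int_{B_2'(0)}(a|Du|^q)(x',s)\dd x'.
\]
Since $\varepsilon+\alpha<q-1$, H\"older's inequality yields $\int_{-1}^1|f'|\dd s\le c(\lambda\log\lambda)^{1/q}$. Fix $\lambda$ so large that this is at most $\lambda$. Then $f(s)-f(-s)\ge\lambda$ for all $s\in(0,1)$. If $u$ were continuous in $\Omega$, this difference would tend to zero as $s\to0$. \qed

\begin{rem}\label{nopower}
When $q=1+\alpha$, the gradient cannot be bounded by a power of the energy or of the oscillation. Take $a(x)=|x_1|^\alpha$ and $\Gamma\ge2$, and let $u(x)=U(x_1)$, where $U'>0$ is the continuous function defined by
\[
g(U')+q\,(|x_1|U')^\alpha=\Gamma.
\]
The Euler--Lagrange vector field of $u$ is constant, so $u$ is a local minimizer by convexity. We have $U'\le\min\{e^\Gamma,\Gamma^{1/\alpha}/|x_1|\}$ and $H(x,U')\le\Gamma U'$. Hence the oscillation and the energy of $u$ in $B_1(0)$ are at most $c\,\Gamma^{2+1/\alpha}$, whereas $|Du(0)|\ge e^{\Gamma-1}-1$.
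\end{rem}

\begin{rem}
Our proofs use truncations and the maximum principle, so they concern scalar minimizers only. For vector valued minimizers we refer to \cite{DDH}. For obstacle problems and other nearly linear integrands in the range $q<1+\alpha$, we refer to \cite{DDP}.
\end{rem}

\end{document}
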